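\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\aut}{aut}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Symmetries of pseudoconvex models]
{A short proof of the Kim--Kol\'a\v r theorem on symmetries of
pseudoconvex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kol\'a\v r determined the weights which can occur in the Lie
algebra of infinitesimal CR automorphisms of a holomorphically
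nondegenerate pseudoconvex model of finite Catlin multitype. We give a
short direct proof of their theorem. Rigid symmetries are handled by
Liouville's theorem for subharmonic functions, and all the others by a
single commutator. The proof uses neither the structure theory of general
polynomial models nor any classification of models.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Chern and Moser \cite{CM}, the symmetries of a real
hypersurface have been studied through those of a homogeneous
approximation. When the Levi form degenerates, the approximation is
provided by Kohn's type \cite{Kohn} in $\C^2$, and by Catlin's multitype
\cite{Cat, Ko} in higher dimensions. If a smooth hypersurface
$M\subset\C^{n+1}$ has finite multitype at $p$, then in suitable
coordinates $(z,w)\in\C^n\times\C$ centered at $p$ it is given by
\[
 \Im w=P(z,\bar z)+\text{terms of weight greater than one}.
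\]
Here $w$ has weight one, $z_j$ has the multitype weight
$\mu_j\in(0,\frac12]$, and $P\ne0$ is a real weighted homogeneous
polynomial of weight one without pluriharmonic terms. The approximating
hypersurface is the model
\[
 M_P=\{\Im w=P(z,\bar z)\}.
\]

For holomorphically nondegenerate $M_P$, Kol\'a\v r, Meylan and Zaitsev
\cite{KMZ} showed that the symmetry algebra $\g=\aut(M_P,0)$ is graded by
weights lying in $[-1,1]$. Its part with weights in $(0,1)$ consists of a
space $\g_c$ of rigid fields, that is, fields commuting with $\partial_w$,
and a complementary space $\g_n$. Answering a question of Zaitsev, Kim and
Kol\'a\v r found that pseudoconvexity restricts this part to a single
weight. The aim of this paper is a simpler proof of their result
\cite[Theorems 1.1 and 4.1]{KK}, which reads as follows.

\begin{theorem}\label{main}
Let $M$ be pseudoconvex near a point $p$ of finite multitype, and let its
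model $M_P$ be holomorphically nondegenerate. Then
\begin{equation}\label{grading}
 \g=\g_{-1}\oplus\bigoplus_{j}\g_{-\mu_j}\oplus\g_0\oplus\g_{\frac12}
 \oplus\g_1,
\end{equation}
where equal weights $\mu_j$ are counted once. No nonzero element of
positive weight is rigid.
\end{theorem}

The same argument gives the infinitesimal form of the jet determination
result in \cite{KK}.

\begin{corollary}\label{jets}
In the situation of Theorem \ref{main}, every element of $\g$ is
determined by its $2$-jet at the origin. If $\g_1=0$, the $1$-jet
suffices.
\end{corollary}

The proof of Theorem \ref{main} in \cite{KK} has three ingredients: the
structure theorem of \cite{KMZ}, a comparison of $\g$ with the symmetry
algebra of the sphere at strongly pseudoconvex points, and the
classification by Kol\'a\v r and Meylan \cite{KM1,KM2} of the models with
$\g_n\neq0$. We replace all three by two observations.

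First, the complex flow of a rigid symmetry of weight $\nu\ne0$ produces a
plurisubharmonic polynomial of the form $a(x)(\Im t)^m$. Liouville's
theorem forces $a$ to be constant, and this means that $\nu=-1/m$.
Second, if a homogeneous symmetry $Z$ is not rigid, then
$[[\partial_w,Z],Z]\ne0$. Thus every positive weight $\nu$ is accompanied
by the weights $\nu-1$ and $2\nu-1$, and only $\nu=\frac12$ and $\nu=1$
survive. Apart from Liouville's theorem, the only quoted result is
generic smoothness of algebraic maps.

Several of our steps have precedents. Reduction to rigid fields by
repeated brackets with $\partial_w$ is the method of \cite{KMZ}. Related
analyses of graded vector fields were made by Kaup, Matsushima and Ochiai
\cite{KMO} for Siegel domains, and by Bedford and Pinchuk \cite{BP} in
their work on convex domains. That a rigid symmetry of positive weight
acts nilpotently on the holomorphic factors of $P$ is the basis of
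\cite[Section 3]{KM2}. The closest predecessor of Proposition
\ref{bracket} is in \cite[Section 4]{KM2}, where a shift is straightened,
degrees along it are compared, and a double bracket is tested against the
list of weights from \cite{KMZ}. Finally, Lemma \ref{bounded} also follows
from Stanton's finiteness theorem \cite{St}; we include a direct proof.

Section 2 fixes the notation. Rigid symmetries are treated in Section 3,
and nonrigid ones in Section 4. Theorem \ref{main} and Corollary
\ref{jets} are deduced in Section 5.

\section{Preliminaries}

The hypotheses of Theorem \ref{main} are in force throughout. We write
$x=(z,w)$, give conjugate variables the same weight, and put
\[
 \varphi=P(z,\bar z)-\Im w,\qquad
 \delta_\tau(z,w)=(e^{\mu_1\tau}z_1,\dots,e^{\mu_n\tau}z_n,e^{\tau}w),
 \quad\tau\in\C.
\]
By Taylor's formula, $\delta_\tau(M)$ converges to $M_P$, locally in
$C^2$, as $\tau\to+\infty$ through real values. Hence $M_P$ is
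pseudoconvex. Its Levi form is the complex Hessian of $P$. So, after
replacing $w$ by $-w$ if necessary, \emph{$\varphi$ is plurisubharmonic on
$\C^{n+1}$}.

\begin{definition}
The real Lie algebra $\g=\aut(M_P,0)$ consists of the germs at $0$ of
holomorphic vector fields
\[
 Z=\sum_{j=1}^n f_j(z,w)\,\partial_{z_j}+g(z,w)\,\partial_w
\]
such that $(Z+\bar Z)\varphi=0$ on $M_P$. Such a field belongs to $\g_\nu$
if each $f_j$ is homogeneous of weight $\nu+\mu_j$ and $g$ is homogeneous
of weight $\nu+1$. The model is \emph{holomorphically nondegenerate} if no
nonzero germ of a holomorphic vector field $Z$ satisfies $Z\varphi=0$ on
$M_P$.
\end{definition}

After the substitution $w=u+iP$, with $u$ real of weight one, the tangency
condition splits according to weight. Hence the homogeneous Taylor
components of an element of $\g$, which are polynomial fields, again
belong to $\g$. To prove \eqref{grading} it is therefore enough to show
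that $\g_\nu=0$ for every weight not listed there.

Clearly $\g_{-1}=\R\,\partial_w$, and $\g_\nu=0$ for $\nu<-1$. We write
\[
 Z'=[\partial_w,Z]
\]
for the field obtained by differentiating the coefficients in $w$, and
$Z^{(k)}$ for the higher derivatives. The map $Z\mapsto Z'$ is a
derivation of $\g$ which lowers weights by one.

\begin{definition}
A field $Y\in\g$ is \emph{rigid} if $Y'=0$. A rigid field is
\emph{nilpotent} if $Y^k\varphi=0$ for some $k$.
\end{definition}

Every element of negative weight is rigid. If $Y\in\g$ is rigid, then
$Y\varphi$ does not depend on $w$, so the equation
$\bar Y\varphi=-Y\varphi$ holds also off $M_P$. Since $Y$ and $\bar Y$
commute, we get
\begin{equation}\label{swap}
 Y^j\bar Y^k\varphi=(-1)^k\,Y^{j+k}\varphi,\qquad j,k\ge0.
\end{equation}

\section{Rigid symmetries}

In this section we show that a rigid symmetry cannot have positive weight.

\begin{lemma}\label{nilp}
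A rigid field $Y\in\g_\nu$ with $\nu\neq0$ is nilpotent.
\end{lemma}

\begin{proof}
The monomials of $Y^k\varphi$ have weight at most one in the
antiholomorphic variables, on which $Y$ does not act. Since
$Y^k\varphi=\pm\bar Y^k\varphi$, they also have weight at most one in the
holomorphic variables. Their total weight $1+k\nu$ therefore lies in
$[0,2]$, which is impossible for large $k$.
\end{proof}

The next proposition is the only place where pseudoconvexity enters. We
use generic smoothness in the following form (see
\cite[Corollary III.10.7]{Ha}): if the projection of an algebraic set
$\Gamma\subset\C^k\times\C^l$ to $\C^k$ has an interior point, then this
projection has a local holomorphic section near every point of a nonempty
Zariski open subset of $\C^k$.

\begin{proposition}\label{liouville}
Let $Y\in\g_\nu$ be nonzero, rigid and nilpotent, and let $m$ be the
largest integer with $Y^m\varphi\ne0$. Then $\nu=-1/m$ and $Y(0)\ne0$.
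\end{proposition}

\begin{proof}
Holomorphic nondegeneracy gives $m\ge1$. Diagonalizing the Hermitian
matrix of coefficients of $\varphi$, we write
$\varphi=\sum_s\varepsilon_s|F_s|^2$, where $\varepsilon_s=\pm1$ and
$F=(F_s)$ is a tuple of linearly independent holomorphic polynomials. From
$0=Y^{m+1}\varphi=\sum_s\varepsilon_s(Y^{m+1}F_s)\overline{F_s}$ we get
$Y^{m+1}F=0$. So the local complex flow $\psi(t,x)$ of $Y$ satisfies
$F\circ\psi=G$, where $G$ is the polynomial map
\[
 G(t,x)=\sum_{k=0}^m\frac{t^k}{k!}\,Y^kF(x).
\]
Put $\Phi=\sum_s\varepsilon_s|G_s|^2$. By \eqref{swap},
\[
 \Phi(t,x)=\sum_{j,k}\frac{t^j\bar t^{\,k}}{j!\,k!}\,Y^j\bar Y^k\varphi(x)
 =\sum_{l=0}^m\frac{(2i\Im t)^l}{l!}\,Y^l\varphi(x).
\]

Although the flow need not be complete, $\Phi$ is plurisubharmonic on all
of $\C\times\C^{n+1}$. Indeed, the algebraic set
$\{(t,x,y):G(t,x)=F(y)\}$ contains the graph of $\psi$. Near every point
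of a dense set we can therefore solve $G=F\circ\sigma$ with $\sigma$
holomorphic, and there $\Phi=\varphi\circ\sigma$ is plurisubharmonic. By
continuity, the complex Hessian of $\Phi$ is nonnegative everywhere.

Consequently the locally uniform limit
\[
 \lim_{R\to+\infty}R^{-m}\Phi(Rt,x)=a(x)(\Im t)^m,
 \qquad a=\frac{(2i)^m}{m!}\,Y^m\varphi,
\]
is plurisubharmonic as well. The real polynomial $a$ is homogeneous of
weight $m\beta$, where $\beta=\nu+1/m$. Choose $x_0$ with $a(x_0)\neq0$,
and restrict the limit to the entire curve
$\tau\mapsto(e^{-\beta\tau},\delta_\tau x_0)$. We obtain the subharmonic
function
\[
 a(\delta_\tau x_0)\,(\Im e^{-\beta\tau})^m
 =a(\delta_{i\theta}x_0)\,(-\sin\beta\theta)^m,\qquad\theta=\Im\tau.
\]
It is bounded on $\C$, hence constant by Liouville's theorem, and it
vanishes for $\theta=0$. Taking $\theta\ne0$ small, we conclude that
$\beta=0$. Thus $\nu=-1/m$, and $Y(Y^{m-1}\varphi)$ is a nonzero constant.
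In particular, $Y(0)\ne0$.
\end{proof}

\begin{corollary}\label{rigid}
If $Y\in\g_\nu$ is nonzero and rigid, then
$\nu\in\{-1,-\mu_1,\dots,-\mu_n,0\}$.
\end{corollary}

\begin{proof}
If $\nu\ne0$, then $Y(0)\ne0$ by Lemma \ref{nilp} and Proposition
\ref{liouville}. So one of the coefficients of $Y$ has weight zero.
\end{proof}

\section{Nonrigid symmetries}

In this section we use each nonrigid symmetry to produce another nonzero
symmetry, and we show that the weights are bounded.

\begin{proposition}\label{bracket}
If $Z\in\g$ is homogeneous and $Z'\ne0$, then $[Z',Z]\ne0$.
\end{proposition}

\begin{proof}
Assume first that $Y=Z'$ is rigid, and denote its weight by $\nu$. Then
$Z=wY+X$, where the coefficients of $X$ do not depend on $w$. By
\eqref{swap},
\[
 (Z+\bar Z)\varphi=2i(\Im w)\,Y\varphi+(X+\bar X)\varphi.
\]
This vanishes for $\Im w=P$, while $Y\varphi$ and $(X+\bar X)\varphi$ are
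independent of $w$. Hence
\begin{equation}\label{square}
 (Z+\bar Z)\varphi=2i(\Im w-P)\,Y\varphi=-i\,Y(\varphi^2).
\end{equation}
Suppose that $[Y,Z]=0$, so that $Y$ commutes with $Z+\bar Z$.

We claim that $Y$ is nilpotent. By Lemma \ref{nilp} we may assume that
$\nu=0$. Then $Y$ preserves the finite dimensional spaces of polynomials
in $(x,\bar x)$ of a given weight. Decompose
$\varphi=\sum\varphi_\lambda$ into generalized eigenvectors of $Y$, and
take $\lambda$ of largest modulus with $\varphi_\lambda\ne0$. If
$\lambda\neq0$, the left side of \eqref{square} has no component with
eigenvalue $2\lambda$. But eigenvalues add under multiplication, so that
component of the right side is $-iY(\varphi_\lambda^2)$, which is nonzero
because $2\lambda\ne0$. Hence $\lambda=0$, as claimed.

Let $m\ge1$ be the largest integer with $Y^m\varphi\ne0$. Applying
$Y^{m+1}$ to \eqref{square} gives $Y^{m+2}(\varphi^2)=0$, whereas
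\[
 Y^{2m}(\varphi^2)=\binom{2m}{m}(Y^m\varphi)^2\ne0.
\]
Thus $m=1$, and $\nu=-1$ by Proposition \ref{liouville}. So
$Y=c\,\partial_w$ with $c\ne0$, and $[Y,Z]=cZ'=cY\ne0$, a contradiction.

If $Z'$ is not rigid, let $k\ge2$ be the largest integer with
$Z^{(k)}\neq0$. By the Leibniz rule,
\[
 [Z',Z]^{(2k-2)}
 =\left(\binom{2k-2}{k-1}-\binom{2k-2}{k-2}\right)[Z^{(k)},Z^{(k-1)}].
\]
The numerical factor is positive, and the bracket is nonzero by the first
case applied to $Z^{(k-1)}$.
\end{proof}

\begin{lemma}\label{bounded}
Let $d$ be the ordinary degree of $P$. Then $\g_\nu=0$ for $\nu\ge d^2$.
\end{lemma}

\begin{proof}
As $P$ is not pluriharmonic, some $P_{z_j}$ depends on $\bar z$. The field
$L=\partial_{z_j}+2iP_{z_j}\partial_w$ satisfies $L\varphi=0$, so it is
tangent to $M_P$. For $0\ne Z\in\g_\nu$, the function $h=Z\varphi$ is a
nonzero polynomial in $(z,\bar z,w)$, of degree less than $d$ in $\bar z$.
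Its conjugate is independent of $w$ and has degree less than $d$ in $z$,
so $L^d\bar h=0$. Since $h=-\bar h$ on $M_P$, we get $L^dh=0$ on $M_P$.
Being holomorphic in $w$, the polynomial $L^dh$ vanishes identically.

Let $h^*$ and $Q$ be the parts of $h$ and $P_{z_j}$ of highest degree in
$\bar z$. As $Q$ has positive degree in $\bar z$, the terms of highest
possible degree in $L^dh=0$ give $(2iQ)^d\,\partial_w^dh^*=0$. Thus
$Z^{(d)}\varphi=\partial_w^dh$ is zero or has lower degree in $\bar z$
than $Z\varphi$. After at most $d$ such steps we reach
$Z^{(d^2)}\varphi=0$, and so $Z^{(d^2)}=0$. The last nonzero derivative of
$Z$ is rigid, hence of nonpositive weight by Corollary \ref{rigid}.
Therefore $\nu<d^2$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\ne Z\in\g_\nu$. If $\nu<0$, then $Z$ is rigid, and $\nu$ equals
$-1$ or some $-\mu_j$ by Corollary \ref{rigid}. Let $\nu>0$. The same
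corollary shows that $Z$ is not rigid, which is the last assertion of the
theorem. By Proposition \ref{bracket},
\[
 0\ne Z'\in\g_{\nu-1},\qquad 0\neq[Z',Z]\in\g_{2\nu-1}.
\]

If $\nu>1$, repeating this step gives nonzero elements of weight
$1+2^k(\nu-1)$ for every $k\ge0$. This contradicts Lemma \ref{bounded}.

If $0<\nu<1$, then $Z'$ is rigid and its weight lies in $(-1,0)$. So
$\nu-1=-\mu_j\ge-\frac12$ for some $j$. On the other hand,
$[Z',Z]'=[Z'',Z]=0$, so $[Z',Z]$ is rigid too, and $2\nu-1\le0$. Hence
$\nu=\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jets}]
If a jet of a field vanishes at $0$, so does the same jet of each of its
homogeneous components. It is thus enough to consider $0\ne Z\in\g_\nu$.
For $\nu<0$ we have $Z(0)\ne0$, and for $\nu=\frac12$ we have
$Z'(0)\neq0$, both by Lemma \ref{nilp} and Proposition \ref{liouville}.

Suppose that $\nu=0$ and that the $1$-jet of $Z$ vanishes. Then the
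constant field $Z'$ is zero. Moreover, $Z$ preserves weights and raises
the order of vanishing at $0$, so it is nilpotent. This contradicts
Proposition \ref{liouville}.

Finally, let $\nu=1$. If $Z''=0$, then $[Z',Z]$ is a nonzero rigid field
of weight one, which is impossible. So $Z''$ is a nonzero multiple of
$\partial_w$, and the $2$-jet of $Z$ does not vanish.
\end{proof}

\begin{remark}
The minimality property which defines the multitype was never used. The
proofs apply to every holomorphically nondegenerate model in which $P$ is
plurisubharmonic and homogeneous of weight one for some weights
$\mu_j\in(0,\frac12]$.
\end{remark}

\begin{remark}
Lemma \ref{bounded}, the case $\nu=0$ in the proof of Proposition
\ref{bracket}, and the last paragraph of that proof serve in Theorem
\ref{main} only to exclude weights greater than one. They can be omitted
from its proof if this exclusion is quoted from \cite{KMZ}, as it is in
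\cite{KK}.
\end{remark}

\end{document}
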